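\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{mainproposition}[mainresult]{Proposition}
\newtheorem{maincorollary}[mainresult]{Corollary}

\newcommand{\Hpot}{\mathcal H_\omega}
\newcommand{\vap}{\mathcal V_\alpha^+}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sbar}{\overline S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ent}{\operatorname{Ent}}
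\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}

\title[PSC K\"ahler metrics and the maximum principle]{A Maximum Principle Proof of the Variational Characterization of Positive Scalar Curvature K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sha characterized the K\"ahler classes that contain a metric of positive scalar curvature in terms of the prescribed scalar curvature measure equation, \(d_1\)-coercivity, and uniform geodesic stability. We give a short proof of the full theorem which does not invoke the a priori estimates of Chen--Cheng. Their integral estimates and Moser iteration are replaced by the maximum principle and one pointwise inequality, obtained by completing squares in the Bochner and Chern--Lu formulas. Uniqueness, coercivity and openness all follow from a single inequality between functionals. We also recover Sha's results on contractibility and on toric manifolds.
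\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Positive scalar curvature in a K\"ahler class}

Riemannian metrics of positive scalar curvature (PSC) can be constructed by surgery \cite{SY79,GL80}. Within a fixed K\"ahler class there is much less freedom, since the metric depends on one function and its total scalar curvature is a cohomological constant. Sha \cite{Sha26a} showed that the existence of a PSC metric in the class is nevertheless governed by a convex functional, as in the theory of constant scalar curvature K\"ahler (cscK) metrics. This result underlies the \(K\)-stability criteria for PSC metrics in \cite{Sha26b}. Our purpose is to give a simpler proof of it.

\subsection{The scalar curvature measure equation}

Let \(X\) be a compact connected K\"ahler manifold of dimension \(n\geq1\), and let \(\omega\) be a K\"ahler metric with class \(\alpha\). Write \(\Hpot\) for the set of smooth functions \(\phi\) with \(\omega_\phi:=\omega+\ddbar\phi>0\). With the convention \(\Scal(\omega)=\tr_\omega\Ric(\omega)\), put
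\[
V:=\int_X\omega^n,\qquad S_\alpha:=\int_X\Scal(\omega)\,\omega^n,\qquad \Sbar:=S_\alpha/V.
\]
Let \(\vap\) be the set of smooth positive volume forms of mass \(S_\alpha\). For \(\Omega\in\vap\), the equation
\begin{equation}\label{eq:main}
\Scal(\omega_\phi)\,\omega_\phi^n=\Omega
\end{equation}
describes the critical points of
\[
\cF_{\omega,\Omega}(\phi):=\cM(\phi)-\Sbar E(\phi)+\int_X\phi\,\Omega .
\]
Here \(\cM\) is the Mabuchi \(K\)-energy and \(E\) is the Aubin--Yau energy. These functionals extend to the \(d_1\)-completion \(\cE^1\) of \(\Hpot\), as recalled in Section~\ref{sec:background}. Set \(\cE^1_0:=\cE^1\cap\{E=0\}\).

The functional \(\cF_{\omega,\Omega}\) is \emph{\(d_1\)-coercive} if, for some \(\delta,C>0\),
\begin{equation}\label{eq:coercive}
\cF_{\omega,\Omega}\geq\delta\,d_1(0,\cdot)-C\qquad\text{on }\cE^1_0.
\end{equation}
It is \emph{uniformly geodesically stable} if, for some \(\delta>0\), all finite-energy geodesic rays \(\ell\) in \(\cE^1_0\) with \(\ell_0=0\) satisfy
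\begin{equation}\label{eq:stable}
\lim_{t\to\infty}\frac{\cF_{\omega,\Omega}(\ell_t)}{t}\geq\delta\,d_1(0,\ell_1).
\end{equation}

\begin{mainresult}[Sha \cite{Sha26a}]\label{thm:main}
If \(S_\alpha>0\), the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some K\"ahler metric in \(\alpha\) has positive scalar curvature.
\item Equation \eqref{eq:main} is solvable in \(\Hpot\) for some \(\Omega\in\vap\).
\item Equation \eqref{eq:main} is solvable in \(\Hpot\) for all \(\Omega\in\vap\).
\item \(\cF_{\omega,\Omega}\) is \(d_1\)-coercive.
\item \(\cF_{\omega,\Omega}\) is uniformly geodesically stable.
\end{enumerate}
If \textup{(iv)} or \textup{(v)} holds for one choice of \(\omega\in\alpha\) and \(\Omega\in\vap\), then both hold for all choices, with a common \(\delta\). Two smooth solutions of \eqref{eq:main} with the same \(\Omega\) differ by a constant.
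\end{mainresult}

\subsection{A pointwise inequality and earlier work}

The hard implication is (iv)\(\Rightarrow\)(iii), and its deepest step is the second-order estimate. In \cite{Sha26a} this step is quoted from Chen--Cheng \cite{CC21}, who first bound \(\tr_\omega\omega_\phi\) in every \(L^p\) and then run a Moser iteration. The later treatments we know of, such as \cite{DD22,LS24,FL26}, keep this scheme. We replace it by the following inequality, valid for every K\"ahler potential. The Laplacian \(\Delta=\tr_{\omega_\phi}\ddbar\) and the norms are those of \(\omega_\phi\).

\begin{mainproposition}\label{prop:pointwise}
Take \(\lambda\) so large that \(\chi:=\lambda\omega+\Ric(\omega)\) is a K\"ahler metric with holomorphic bisectional curvature at most \(\frac12\). For \(\phi\in\Hpot\), put
\[
S:=\Scal(\omega_\phi),\qquad
v:=\log\frac{\omega_\phi^n}{\omega^n}-\lambda\phi,\qquad
U:=e^{v/2}\bigl(|\partial v|^2+2\tr_{\omega_\phi}\chi\bigr).
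\]
Then
\[
\Delta U\geq-\tfrac12\bigl((n+2)\lambda+S\bigr)U-2e^{v/2}\re\langle\partial S,\partial v\rangle .
\]
\end{mainproposition}

No trace of the unknown metric multiplies \(U\) on the right. Once \(\phi\) and \(v\) are bounded, the second-order estimate therefore follows from one application of the maximum principle. Because \(\partial S\) appears, we do not recover the Chen--Cheng estimate for scalar curvature that is merely bounded. For \eqref{eq:main}, however, the equation controls \(\partial S\).

Weighting the gradient term by the square root of the volume ratio is an idea of Chen--Li--Sheng \cite[Section~5]{CLS10} and Chen--Cheng \cite{CC21}. Song--Tian \cite{ST16} combine a gradient term with a Schwarz lemma along the K\"ahler--Ricci flow. The computation closest to ours is that of Fong--Liu \cite[Section~3]{FL26}, who use the weighted Bochner formula and the Chern--Lu formula in separate integral estimates for cscK metrics. What appears to be new is that, with the shift by \(\lambda\phi\) and the coefficient \(2\), the troublesome terms of the two formulas add up to a square.

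Two other parts of the proof also become shorter. First, uniqueness, coercivity and openness have three separate proofs in \cite{Sha26a}. They use, respectively, the real \(C^{1,1}\) regularity of geodesics, Chen's results on twisted \(K\)-energies \cite[Section~6]{Che18}, and the Lichnerowicz operator. We obtain all three from Proposition~\ref{prop:gap}, by keeping the remainder in the argument of \cite{BB17} and \cite[Section~2.3]{Sha26a} that critical points are minimizers. Second, our \(C^0\)-estimate needs no relative pluripotential theory. It uses Chen--Cheng's auxiliary Monge--Amp\`ere equation with a variant of the weight of Guo--Phong \cite{GP22}. The construction of a destabilizing ray is the standard one \cite{BDL17,BBJ21}, as in \cite{Sha26a}.

The results we quote for Theorem~\ref{thm:main} are stated in Sections~\ref{sec:background} and~\ref{sec:system}. They are the basic properties of geodesics and of the \(K\)-energy on \(\cE^1\), and classical facts on the complex Monge--Amp\`ere equation.

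\subsection{Contractibility and toric manifolds}

The same arguments yield the other two main results of \cite{Sha26a}. For the second, we do not need the existence theory for Abreu's equation used there.

\begin{maincorollary}[Sha]\label{cor:contractible}
If \(\alpha\) contains PSC K\"ahler metrics, then \(\eta\mapsto\Scal(\eta)\,\eta^n\) is a homeomorphism, in the \(C^\infty\)-topology, from the space of these metrics onto the convex set \(\vap\). This space is therefore contractible.
\end{maincorollary}

\begin{mainresult}[Sha]\label{thm:toric}
If \(X\) is toric, each K\"ahler class on \(X\) has a torus-invariant PSC representative.
\end{mainresult}

\subsection*{Organization of the paper}

Section~\ref{sec:variational} treats uniqueness, coercivity and openness. Section~\ref{sec:estimates} contains Proposition~\ref{prop:pointwise}, the a priori estimates and the existence theorem. Theorem~\ref{thm:main} and Corollary~\ref{cor:contractible} are deduced in Section~\ref{sec:stability}, and Theorem~\ref{thm:toric} in Section~\ref{sec:toric}.

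\section{The variational argument}\label{sec:variational}

\subsection{Energy functionals and the finite-energy space}\label{sec:background}

The functionals \(E=E_\omega\) and \(\cM\) vanish at \(0\) and have differentials \(\omega_\phi^n\) and \((\Sbar-\Scal(\omega_\phi))\,\omega_\phi^n\). Let \(\Ent(\phi):=\int_X\log(\omega_\phi^n/\omega^n)\,\omega_\phi^n\geq0\). Then
\begin{align}
E(\phi)&=\frac1{n+1}\sum_{j=0}^n\int_X\phi\,\omega_\phi^j\wedge\omega^{n-j},\label{eq:E}\\
\cM(\phi)&=\Ent(\phi)+\Sbar E(\phi)-\sum_{j=0}^{n-1}\int_X\phi\,\Ric(\omega)\wedge\omega_\phi^j\wedge\omega^{n-1-j},\label{eq:CT}
\end{align}
the latter being the Chen--Tian formula \cite{Che00a}. Taylor's formula for \(t\mapsto E(t\phi)\) shows that Aubin's functional \(J=J_\omega\) satisfies
\begin{equation}\label{eq:J}
J(\phi):=\int_X\phi\,\omega^n-E(\phi)
=\int_0^1(1-t)\int_X|\partial\phi|^2_{\omega_{t\phi}}\,\omega_{t\phi}^n\,dt,
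\qquad\phi\in\Hpot .
\end{equation}

Finite-energy geodesics are the decreasing limits of the weak geodesics of \cite{Che00b}. Any two points of \(\cE^1\) are joined by one, and it is a \(d_1\)-geodesic of constant speed \cite{Dar15}. We use the following known facts.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F:skoda}
There are \(\beta,C>0\) such that \(\int_Xe^{-\beta\phi}\omega^n\leq C\) for all \(\omega\)-plurisubharmonic \(\phi\) with \(\sup\phi=0\) \cite{Tia87}. In particular, \(\int_X|\phi|\,\omega^n\) is uniformly bounded for such \(\phi\).

\item\label{F:slope}
The weak geodesic \(\phi_t\) joining \(\phi_0,\phi_1\in\Hpot\) is \(C^1\) and convex in \(t\) \cite{Che00b}. Along it \(E\) is affine and \(\cM\) is convex, and its initial velocity \(\xi\) satisfies
\begin{align*}
E(\phi_1)-E(\phi_0)&=\int_X\xi\,\omega_{\phi_0}^n,\\
\cM(\phi_1)-\cM(\phi_0)&\geq\int_X\xi\,\bigl(\Sbar-\Scal(\omega_{\phi_0})\bigr)\,\omega_{\phi_0}^n ;
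\end{align*}
see \cite[Theorem~1.1 and Lemma~3.5]{BB17}.

\item\label{F:darvas}
Convergence in \(d_1\) implies convergence in \(L^1\). The energy \(E\) is \(d_1\)-continuous and is affine along finite-energy geodesics. On \(\cE^1_0\) one has \(C^{-1}J-C\leq d_1(0,\cdot)\leq CJ+C\). See \cite{Dar15} and \cite[Proposition~5.5]{DR17}.

\item\label{F:bdl}
Formula \eqref{eq:CT} defines the greatest \(d_1\)-lower semicontinuous extension of \(\cM\) to \(\cE^1\), and its terms other than \(\Ent\) are \(d_1\)-continuous. This extension is convex along finite-energy geodesics, and these geodesics depend \(d_1\)-continuously on their endpoints \cite[Propositions~4.3, 4.4 and Theorem~4.7]{BDL17}.

\item\label{F:compact}
A \(d_1\)-bounded set on which \(\Ent\) is bounded is relatively compact in \(\cE^1\) \cite[Theorem~2.17]{BBEGZ19}.
\end{enumerate}

\subsection{Measures of arbitrary mass}

For any smooth positive volume form \(\mu\), set
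\[
s_\mu:=\frac1V\int_X\mu-\Sbar,\qquad
\cF_\mu(\phi):=\cM(\phi)-(\Sbar+s_\mu)E(\phi)+\int_X\phi\,\mu .
\]
This functional is affine in \(\mu\), vanishes at \(0\), and is unchanged when a constant is added to \(\phi\). It is lower semicontinuous, and it is convex along finite-energy geodesics because \(\cM\) and \(t\mapsto\phi_t(x)\) are. Its differential is \(\mu-(\Scal(\omega_\phi)+s_\mu)\,\omega_\phi^n\), so its critical points are the solutions of
\begin{equation}\label{eq:shifted}
\bigl(\Scal(\omega_\phi)+s_\mu\bigr)\,\omega_\phi^n=\mu .
\end{equation}
For \(\Omega\in\vap\) we have \(s_\Omega=0\) and \(\cF_\Omega=\cF_{\omega,\Omega}\). Up to a constant factor, the equations of the continuity path in \cite{Sha26a} also have the form \eqref{eq:shifted}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(\nu\) is a smooth top-degree form of mass zero, then \(|\int_X\phi\,\nu|\leq C\sup|\nu/\omega^n|\) on \(\cE^1\).
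\item If \eqref{eq:coercive} holds for one pair \((\omega,\Omega)\), then it holds for every pair, with the same \(\delta\) and some \(C\).
\item On \(\cE^1\) we have \(\Ent\leq\cF_\mu+C(J+1)\), where \(C\) depends only on \(\omega\) and \(\sup(\mu/\omega^n)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume \(\sup\phi=0\) and apply \ref{F:skoda}.

(b) By (a), a change of \(\Omega\) alters the functional by a bounded amount. Let \(\eta=\omega_\psi\) be another reference metric, with \(E(\psi)=0\). Then \(u\mapsto u+\psi\) is an isometry from the space \(\cE^1_0\) of \(\eta\) onto that of \(\omega\). Moreover \(\cF_{\eta,\Omega}(u)=\cF_{\omega,\Omega}(u+\psi)-\cF_{\omega,\Omega}(\psi)\): for smooth \(u\) compare differentials, and then extend by \ref{F:bdl}. The triangle inequality gives the claim.

(c) Let \(\phi\in\Hpot\) with \(\sup\phi=0\). All terms of \eqref{eq:E} are then nonpositive, so \ref{F:skoda} gives
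\begin{equation}\label{eq:mixed}
0\leq\int_X(-\phi)\,\omega_\phi^j\wedge\omega^{n-j}\leq-(n+1)E(\phi)\leq C\bigl(J(\phi)+1\bigr),\qquad0\leq j\leq n .
\end{equation}
Since \(-C\omega\leq\Ric(\omega)\leq C\omega\), formula \eqref{eq:CT} shows that the sum of the terms of \(\cF_\mu\) other than \(\Ent\) is at most \(C(J+1)\) in absolute value. This bound extends to \(\cE^1\) by continuity.
\end{proof}

\subsection{Uniqueness, coercivity and openness}

\begin{proposition}\label{prop:gap}
Let \(\phi_0\in\Hpot\) solve \eqref{eq:shifted}. Put \(\eta:=\omega_{\phi_0}\) and \(\delta:=\min_X(\mu/\eta^n)>0\). Then
\begin{equation}\label{eq:gap}
\cF_\mu(\phi)-\cF_\mu(\phi_0)\geq\delta\,J_\eta(\phi-\phi_0)\qquad\text{for all }\phi\in\cE^1 .
\end{equation}
\end{proposition}

\begin{proof}
By \ref{F:darvas} and \ref{F:bdl} it suffices to treat \(\phi\in\Hpot\). Let \(u:=\phi-\phi_0\), and let \(\xi\) be the initial velocity of the weak geodesic from \(\phi_0\) to \(\phi\). Convexity in \(t\) gives \(u-\xi\geq0\). By \ref{F:slope} and \eqref{eq:shifted},
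\[
\cF_\mu(\phi)-\cF_\mu(\phi_0)\geq\int_X(u-\xi)\,\mu\geq\delta\int_X(u-\xi)\,\eta^n .
\]
The last integral equals \(J_\eta(u)\), since \(\int_X\xi\,\eta^n=E(\phi)-E(\phi_0)=E_\eta(u)\).
\end{proof}

\begin{corollary}\label{cor:three}
Let \(\phi_0\in\Hpot\) solve \eqref{eq:shifted}. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\phi_0\) minimizes \(\cF_\mu\), and it is the only solution up to constants;
\item \(\cF_\mu\geq\delta J-C\) on \(\cE^1\), for some \(\delta,C>0\);
\item \eqref{eq:shifted} is solvable in \(\Hpot\) for every smooth volume form sufficiently \(C^1\)-close to \(\mu\).
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Since \(J_\eta\geq0\), every solution is a minimizer. A second solution \(\phi\) thus has \(J_\eta(\phi-\phi_0)=0\), and \(\phi-\phi_0\) is constant by \eqref{eq:J}.

(b) Up to a constant, \(J_\eta(\phi-\phi_0)-J(\phi)\) equals \(\int_X\phi\,(\eta^n-\omega^n)\). This is bounded by Lemma~\ref{lem:basic}(a).

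(c) The map \((\phi,\mu)\mapsto(\Scal(\omega_\phi)+s_\mu)\,\omega_\phi^n-\mu\) takes values in the forms of mass zero. Write its derivative in \(\phi\) at \(\phi_0\) as \(u\mapsto(\mathcal Lu)\,\eta^n\). The operator \(\mathcal L\) has principal part \(-\Delta_\eta^2\), and it is formally self-adjoint because \(-\mathcal L\) represents the Hessian of \(\cF_\mu\). Take \(\phi=\phi_0+tu\) in \eqref{eq:gap} and compare the terms of order \(t^2\), using \eqref{eq:J}. This gives
\[
-\int_Xu\,\mathcal Lu\;\eta^n\geq\delta\int_X|\partial u|_\eta^2\,\eta^n .
\]
Hence \(\ker\mathcal L=\mathbb R\). By the Fredholm alternative, the derivative is an isomorphism from \(C^{4,\gamma}/\mathbb R\) onto the \(C^{0,\gamma}\) forms of mass zero, for \(0<\gamma<1\). The implicit function theorem and elliptic regularity finish the proof.
\end{proof}

\section{A priori estimates and existence}\label{sec:estimates}

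\subsection{The coupled system}\label{sec:system}

We need two classical facts about the Monge--Amp\`ere equation.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em,start=6]
\item\label{F:yau}
If \(f>0\) is smooth and \(\int_Xf\omega^n=V\), there is \(\psi\in\Hpot\) with \(\omega_\psi^n=f\omega^n\) and \(\sup\psi=0\) \cite{Yau78}. The norm \(\|\psi\|_{C^0}\) is bounded in terms of \(\omega\) and \(\|f\|_{L^2}\) \cite{Kol98}.

\item\label{F:EK}
If \(\phi\in\Hpot\) and \(\omega_\phi^n=e^F\omega^n\), then bounds for \(\|\phi\|_{C^0}\), \(\tr_\omega\omega_\phi\) and \(\|F\|_{C^1}\) give a bound for \(\|\phi\|_{C^{2,\gamma}}\), for some uniform \(\gamma\in(0,1)\). This is the complex Evans--Krylov estimate; see \cite{Wan12}.
\end{enumerate}

\begin{theorem}\label{thm:estimates}
Let \(\phi\in\Hpot\) solve \eqref{eq:shifted} with \(\mu=m\,\omega^n\) and \(\sup\phi=0\). Assume that
\[
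J(\phi)+\|\log m\|_{C^1}\leq K.
\]
Then \(C^{-1}\omega\leq\omega_\phi\leq C\omega\) with \(C=C(\omega,K)\). For each \(k\), the norm \(\|\phi\|_{C^k}\) is bounded in terms of \(\omega\), \(K\), \(k\) and \(\|m\|_{C^k}\).
\end{theorem}

Until the end of its proof, constants depend only on \(\omega\) and \(K\), and \(\Delta\), \(\tr\) and \(|\cdot|\) refer to \(\omega_\phi\) unless marked otherwise. The number \(s:=s_\mu\) is bounded, and \eqref{eq:shifted} reads
\begin{equation}\label{eq:system}
\omega_\phi^n=e^F\omega^n,\qquad\Delta F=\tr\Ric(\omega)+s-me^{-F}.
\end{equation}
Corollary~\ref{cor:three}(a) gives \(\cF_\mu(\phi)\leq\cF_\mu(0)=0\). By Lemma~\ref{lem:basic}(c) and \eqref{eq:mixed},
\begin{equation}\label{eq:entropy}
\Ent(\phi)+\int_X(-\phi)\,\omega_\phi^n\leq C .
\end{equation}

Fix \(\lambda\geq1\) as in Proposition~\ref{prop:pointwise}, and large enough that \(\pm\Ric(\omega)\leq(\lambda-1)\omega\). In particular \(\chi\geq\omega\). Such a \(\lambda\) exists because \(\chi/\lambda\to\omega\) smoothly as \(\lambda\to\infty\), so that the bisectional curvature of \(\chi\) is \(O(1/\lambda)\).

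\subsection{The \(C^0\)-estimate}

\begin{lemma}\label{lem:C0}
We have \(\|\phi\|_{C^0}+\|F\|_{C^0}\leq C\).
\end{lemma}

\begin{proof}
Set
\[
G:=1+\log(1+e^F)-\lambda\phi\;\geq\;\max\{1,F,-\phi\},\qquad\theta:=\frac{e^F}{1+e^F}.
\]
Convexity gives \(\Delta\log(1+e^F)\geq\theta\,\Delta F\). Since both \(\theta\) and \(\theta e^{-F}\) lie in \((0,1)\), the system \eqref{eq:system} yields
\[
\Delta G\geq\theta\,\Delta F+\lambda\tr\omega-n\lambda\geq\tr\omega-C .
\]
Let \(b:=V^{-1}\int_XG\,\omega_\phi^n\). From \(\log(1+e^F)\leq F+e^{-F}\) and \eqref{eq:entropy} we get \(1\leq b\leq C\). Use \ref{F:yau} to solve
\[
\omega_\psi^n=b^{-1}G\,\omega_\phi^n,\qquad\sup\psi=0,
\]
and put \(\varepsilon:=\min\{1,\beta/4\}\). By the arithmetic--geometric mean inequality,
\[
\Delta(G+\varepsilon\psi)\geq\varepsilon\tr\omega_\psi-C\geq\varepsilon n(G/b)^{1/n}-C .
\]
Thus \(G\leq C\) at a maximum point of \(G+\varepsilon\psi\). As \(\psi\leq0\), it follows that \(G\leq C-\varepsilon\psi\) on \(X\). Consequently
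\[
\omega_\psi^n/\omega^n=b^{-1}Ge^F\leq e^{2G}\leq Ce^{-2\varepsilon\psi},
\]
which is bounded in \(L^2\) by \ref{F:skoda}. So \(\psi\) is bounded by \ref{F:yau}, and hence so is \(G\). This bounds \(|\phi|\) and \(\sup F\).

The lower bound for \(F\) is the usual one (compare \cite{CC21,Sha26a}). At a minimum point of \(F+\lambda\phi\),
\[
0\leq\Delta(F+\lambda\phi)\leq n\lambda+s-me^{-F},
\]
so \(F\geq-C\) at that point. Since \(\phi\) is bounded, \(F\geq-C\) everywhere.
\end{proof}

\subsection{The pointwise inequality}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Here \(\phi\in\Hpot\) is arbitrary. Write
\[
W:=|\partial v|^2,\qquad T:=\tr\chi,\qquad a:=\tfrac12\bigl((n+2)\lambda+S\bigr).
\]
The definitions of \(v\) and \(\chi\) give
\begin{equation}\label{eq:ricci}
\Ric(\omega_\phi)+\ddbar v=\chi-\lambda\omega_\phi,\qquad\Delta v=T-n\lambda-S .
\end{equation}
Work at the center of normal coordinates for \(\omega_\phi\), chosen so that \(\chi_{i\bar j}=\chi_i\delta_{ij}\) there. The symbols \(v_i\), \(v_{ij}\), \(v_{i\bar j}\), \(T_k\) and \(\chi_{i\bar jk}\) denote covariant derivatives for \(\omega_\phi\), and unmarked sums run over all indices. Let \(R_{i\bar j}\) be the Ricci tensor of \(\omega_\phi\) and \(R^\chi\) the curvature tensor of \(\chi\). The Bochner and Chern--Lu formulas are
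\begin{align*}
\Delta W&=\sum|v_{ij}|^2+\sum|v_{i\bar j}|^2+\sum R_{i\bar j}v_{\bar i}v_j+2\re\langle\partial\Delta v,\partial v\rangle,\\
\Delta T&=\sum\chi_j^{-1}|\chi_{i\bar jk}|^2+\sum R_{i\bar i}\chi_i-\sum R^\chi_{i\bar ik\bar k}.
\end{align*}
The curvature assumption gives \(R^\chi_{i\bar ik\bar k}\leq\frac12\chi_i\chi_k\), so the last sum is at most \(\frac12T^2\).

For a real function \(A\), define
\[
\square A:=e^{-v/2}\Delta(e^{v/2}A)=\Delta A+\re\langle\partial A,\partial v\rangle+\bigl(\tfrac14W+\tfrac12\Delta v\bigr)A .
\]
We have \(\langle\partial W,\partial v\rangle=\sum v_{ij}v_{\bar i}v_{\bar j}+\sum v_{i\bar j}v_{\bar i}v_j\). Substituting \eqref{eq:ricci}, we find
\begin{align*}
\square W={}&\sum\bigl|v_{ij}+\tfrac12v_iv_j\bigr|^2+\sum|v_{i\bar j}|^2+\sum\chi_i|v_i|^2
+2\re\langle\partial T,\partial v\rangle+\tfrac12WT\\
&-aW-2\re\langle\partial S,\partial v\rangle,\\[3pt]
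\square T\geq{}&\sum\chi_j^{-1}|\chi_{i\bar jk}|^2+\sum\chi_i(\chi_i-v_{i\bar i})
+\re\langle\partial T,\partial v\rangle+\tfrac14WT-aT .
\end{align*}
In the last line, the term \(\frac12T^2\) coming from \(\frac12T\Delta v\) has absorbed the curvature of \(\chi\).

Now form \(\square W+2\square T\). The terms involving \(v_{i\bar j}\) combine to
\[
\sum|v_{i\bar j}|^2+2\sum\chi_i(\chi_i-v_{i\bar i})=\sum|v_{i\bar j}-\chi_{i\bar j}|^2+\sum\chi_i^2\geq0 .
\]
Therefore
\[
\square(W+2T)\geq2Q-a(W+2T)-2\re\langle\partial S,\partial v\rangle,
\]
where
\[
Q:=\sum\chi_j^{-1}|\chi_{i\bar jk}|^2+2\re\langle\partial T,\partial v\rangle+\tfrac12WT+\tfrac12\sum\chi_i|v_i|^2 .
\]
We claim that
\begin{equation}\label{eq:square}
Q=\sum\chi_j^{-1}\Bigl|\chi_{i\bar jk}+\tfrac12\bigl(v_k\chi_{i\bar j}+v_i\chi_{k\bar j}\bigr)\Bigr|^2 .
\end{equation}
Since \(\chi\) is closed, \(\chi_{i\bar jk}=\chi_{k\bar ji}\), and so \(\sum_i\chi_{i\bar ik}=\sum_i\chi_{k\bar ii}=T_k\). The cross term on the right of \eqref{eq:square} is thus
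\[
\re\Bigl(\sum\chi_{i\bar ik}v_{\bar k}+\sum\chi_{i\bar kk}v_{\bar i}\Bigr)=2\re\langle\partial T,\partial v\rangle .
\]
The term quadratic in \(\partial v\) is
\[
\tfrac14\sum\chi_j\,|v_k\delta_{ij}+v_i\delta_{kj}|^2=\tfrac12WT+\tfrac12\sum\chi_i|v_i|^2 .
\]
This proves \eqref{eq:square}. Hence \(Q\geq0\), and the proposition follows from \(\Delta U=e^{v/2}\,\square(W+2T)\).
\end{proof}

\subsection{Second-order and higher-order estimates}

\begin{proof}[Proof of Theorem~\ref{thm:estimates}]
By Lemma~\ref{lem:C0}, the functions \(\phi\), \(v=F-\lambda\phi\) and \(S=me^{-F}-s\) are bounded. In particular \(W+T\leq CU\). We have
\[
\partial S=e^{-F}\bigl(\partial m-m\,\partial v-\lambda m\,\partial\phi\bigr),\qquad|\partial m|^2\leq C\tr\omega\leq CT .
\]
So Proposition~\ref{prop:pointwise} and the Cauchy--Schwarz inequality give
\[
\Delta U\geq-C_1U-|\partial\phi|^2 .
\]
On the other hand, \eqref{eq:ricci} and \(\phi\leq0\) give
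\begin{align*}
\Delta e^{v/2}&=\tfrac14U-\tfrac12(n\lambda+S)e^{v/2}\geq\tfrac14U-C,\\
\Delta(\phi^2)&=2|\partial\phi|^2+2\phi\,(n-\tr\omega)\geq2|\partial\phi|^2-C .
\end{align*}
Hence \(H:=U+4(C_1+1)e^{v/2}+\phi^2\) satisfies \(\Delta H\geq U-C\). At a maximum point of \(H\) we get \(U\leq C\). Since \(H-U\) is bounded, \(U\leq C\) on all of \(X\).

The bound on \(T\) gives \(\omega_\phi\geq C^{-1}\omega\), and then the bound on \(F\) gives \(\omega_\phi\leq C\omega\). Now \(\phi\) and \(\Delta_\omega\phi\) are bounded, so \(\phi\) is bounded in \(C^1\). By the bound on \(W\), so is \(F=v+\lambda\phi\). Thus \ref{F:EK} bounds \(\phi\) in \(C^{2,\gamma}\).

Finally, suppose that \(\phi\) is bounded in \(C^{k,\gamma}\) for some \(k\geq2\). The second equation in \eqref{eq:system} has coefficients and right-hand side bounded in \(C^{k-2,\gamma}\), so Schauder estimates bound \(F\) in \(C^{k,\gamma}\). Applied to the first equation, differentiated once, they then bound \(\phi\) in \(C^{k+1,\gamma}\). Induction completes the proof.
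\end{proof}

\subsection{The continuity path}

\begin{theorem}\label{thm:existence}
Let \(\Omega\in\vap\), and suppose that \(\cF_\Omega\geq\delta J-C\) on \(\Hpot\) for some \(\delta,C>0\). Then \eqref{eq:main} has a solution in \(\Hpot\).
\end{theorem}

\begin{proof}
Choose a constant \(s_0\) such that \(\mu_0:=(\Scal(\omega)+s_0)\,\omega^n\) is positive, and put \(\mu_t:=(1-t)\mu_0+t\,\Omega\). Let \(I\) be the set of \(t\in[0,1]\) for which \eqref{eq:shifted} with \(\mu=\mu_t\) has a solution \(\phi_t\in\Hpot\), normalized by \(\sup\phi_t=0\). Then \(0\in I\), with \(\phi_0=0\), and \(I\) is open by Corollary~\ref{cor:three}(c).

By Corollary~\ref{cor:three}(b), after adjusting \(\delta\) and \(C\) we also have \(\cF_{\mu_0}\geq\delta J-C\). Since \(\cF_{\mu_t}=(1-t)\cF_{\mu_0}+t\cF_\Omega\) is minimized at \(\phi_t\),
\[
\delta J(\phi_t)-C\leq\cF_{\mu_t}(\phi_t)\leq\cF_{\mu_t}(0)=0\qquad\text{for }t\in I .
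\]
So Theorem~\ref{thm:estimates} applies uniformly in \(t\), and \(I\) is closed by the Arzel\`a--Ascoli theorem. Hence \(1\in I\).
\end{proof}

\section{Geodesic stability and coercivity}\label{sec:stability}

\subsection{Destabilizing rays}

\begin{proposition}\label{prop:ray}
If \(\cF_\Omega\) is not \(d_1\)-coercive, then \(\cF_\Omega\leq0\) along some unit-speed finite-energy geodesic ray in \(\cE^1_0\) issuing from \(0\).
\end{proposition}

\begin{proof}
Choose \(\phi_j\in\cE^1_0\) with \(\cF_\Omega(\phi_j)\leq r_j/j-j\), where \(r_j:=d_1(0,\phi_j)\). Lemma~\ref{lem:basic}(c) and \ref{F:darvas} give
\begin{equation}\label{eq:ent-d1}
0\leq\Ent\leq\cF_\Omega+C\bigl(d_1(0,\cdot)+1\bigr)\qquad\text{on }\cE^1_0,
\end{equation}
which forces \(r_j\to\infty\). The unit-speed finite-energy geodesic \(\ell^j\) from \(0\) to \(\phi_j\) lies in \(\cE^1_0\), and convexity gives \(\cF_\Omega(\ell^j_t)\leq t/j\) for \(0\leq t\leq r_j\).

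By \eqref{eq:ent-d1} and \ref{F:compact}, for each \(R\) the points \(\ell^j_t\) with \(t\leq R\) lie in one compact subset of \(\cE^1_0\). By the Arzel\`a--Ascoli theorem, a subsequence of the \(1\)-Lipschitz curves \(\ell^j\) converges locally uniformly to a curve \(\ell\). By \ref{F:bdl}, \(\ell\) is a unit-speed finite-energy geodesic ray, and lower semicontinuity gives \(\cF_\Omega(\ell_t)\leq0\).
\end{proof}

\subsection{Proof of the variational characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is Corollary~\ref{cor:three}(a). A solution of \eqref{eq:main} has positive scalar curvature, and a PSC metric \(\eta\in\alpha\) solves \eqref{eq:main} with \(\Omega=\Scal(\eta)\,\eta^n\). Thus (i)\(\Leftrightarrow\)(ii). Also (iii)\(\Rightarrow\)(ii), because \(\Sbar\omega^n\in\vap\).

By Lemma~\ref{lem:basic}(b), neither (iv) nor its constant \(\delta\) depends on \((\omega,\Omega)\). By \ref{F:darvas}, (iv) is equivalent to a bound \(\cF_\Omega\geq\delta'J-C\) on \(\cE^1\) with \(\delta'>0\). Hence Corollary~\ref{cor:three}(b) gives (ii)\(\Rightarrow\)(iv), and Theorem~\ref{thm:existence} gives (iv)\(\Rightarrow\)(iii).

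The limit in \eqref{eq:stable} exists by convexity. If (iv) holds, evaluate \eqref{eq:coercive} at \(\ell_t\), divide by \(t\) and let \(t\to\infty\). This gives \eqref{eq:stable} for every pair \((\omega,\Omega)\), with the same \(\delta\). If (iv) fails, then Proposition~\ref{prop:ray} shows that (v) fails for every pair.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contractible}]
The map is continuous, and it is bijective by Theorem~\ref{thm:main}. Let \(\Omega_j\to\Omega\) in \(\vap\), and let \(\phi_j\) be the corresponding solutions with \(\sup\phi_j=0\). Coercivity and Lemma~\ref{lem:basic}(a) give \(\delta J(\phi_j)-C\leq\cF_{\Omega_j}(\phi_j)\leq0\), with constants independent of \(j\). By Theorem~\ref{thm:estimates} and uniqueness, \(\phi_j\) converges smoothly to the solution for \(\Omega\). So the inverse map is continuous.
\end{proof}

\section{The toric case}\label{sec:toric}

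The argument below uses a standard way of estimating the toric \(K\)-energy; compare \cite{Don02,ZZ08}.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Choose a torus-invariant \(\omega\in\alpha\), with moment polytope \(P\). An invariant \(\phi\in\Hpot\) corresponds by Legendre transform to a continuous convex function \(u_\phi\) on \(P\). The difference \(w:=u_\phi-u_0\) is smooth up to the boundary, and \(w\geq0\) when \(\phi\leq0\). We use the following formulas from \cite[Section~3]{Don02}:
\begin{gather*}
E(\phi)=-c\int_Pw\,dx,\qquad
\int_P\sum u_0^{ij}w_{ij}\,dx=\int_{\partial P}w\,d\sigma-\int_P\Scal(\omega)\,w\,dx,\\
\cM(\phi)-\Sbar E(\phi)=c\int_{\partial P}w\,d\sigma-c\int_P\log\frac{\det D^2u_\phi}{\det D^2u_0}\,dx .
\end{gather*}
Here \(c>0\) is a dimensional constant, \((u_0^{ij})=(D^2u_0)^{-1}\), and \(d\sigma\) is a positive multiple of Lebesgue measure on each facet. Taking \(w=1\) in the second formula shows that \(S_\alpha>0\). Put \(\Omega:=\Sbar\omega^n\).

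Let \(\sup\phi=0\). Applying \(\log(1+x)\leq\varepsilon x+C_\varepsilon\) to the eigenvalues of \((D^2u_0)^{-1}D^2w\), we obtain
\[
c^{-1}\bigl(\cM(\phi)-\Sbar E(\phi)\bigr)\geq(1-\varepsilon)\int_{\partial P}w\,d\sigma-\varepsilon\,\|\Scal(\omega)\|_{C^0}\int_Pw\,dx-C'_\varepsilon .
\]
On each chord of \(P\), the nonnegative convex function \(u_\phi-\min u_0\) is at most the sum of its two endpoint values. Integrating over parallel chords gives \(\int_Pw\,dx\leq C\int_{\partial P}w\,d\sigma+C\). For small \(\varepsilon\), these two estimates and \ref{F:skoda} yield
\[
\cF_\Omega(\phi)\geq-\delta E(\phi)-C\geq\delta J(\phi)-C
\]
for some \(\delta>0\) and all such invariant \(\phi\).

The proof of Theorem~\ref{thm:existence} uses its hypothesis only at the potentials \(\phi_t\). These are torus-invariant by uniqueness, since \(\omega\) and \(\mu_t\) are. That proof therefore produces an invariant solution of \eqref{eq:main}, which has positive scalar curvature.
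\end{proof}

\end{document}
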